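\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}

\title[Infinitely Many Minimal Hypersurfaces]{A Short Proof of the Generic Existence of Infinitely Many Minimal Hypersurfaces in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Y. Li's theorem that a $C^\infty$-generic metric on a closed manifold $M^{n+1}$, $n\geq 7$, admits infinitely many singular minimal hypersurfaces with optimal regularity. The classical min-max theorem is used only as an existence statement, for one metric and one homotopy class at a time. The compactness theory in the original proof is replaced by the Baire property of analytic sets, and the Weyl law is not needed.
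\end{abstract}

\maketitle

\section{Introduction}

By the work of F. Almgren, J. Pitts \cite{Pitts}, and R. Schoen and L. Simon \cite{SS}, every closed Riemannian manifold $M^{n+1}$, $n \geq 2$, contains a minimal hypersurface which is smooth and embedded away from a set of dimension at most $n-7$. S.-T. Yau \cite{Yau} conjectured that closed three-manifolds contain infinitely many minimal surfaces.

For $2\leq n\leq 6$, infinitely many minimal hypersurfaces were found by F.C. Marques and A. Neves \cite{MN17} in positive Ricci curvature, by K. Irie, Marques and Neves \cite{IMN} for generic metrics, and by A. Song \cite{SongYau} for all metrics. The generic argument of \cite{IMN} depends on the bumpy metrics theorem, which concerns smooth hypersurfaces. In the dimensions where singularities occur, the generic case was settled by Y. Li \cite{Li}. The purpose of this paper is to give a simpler proof of his result.

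\begin{theorem}[Main Theorem]\label{thm:main}
Let $M^{n+1}$ be a closed manifold with $n\geq 7$. For every metric $g$ in a comeagre subset of the space of $C^\infty$ metrics, $(M,g)$ contains infinitely many singular minimal hypersurfaces with optimal regularity. They can be taken to have multiplicity one, connected regular parts and pairwise distinct supports.
\end{theorem}

Most of the work in \cite{Li} goes into showing that a certain set of metrics, for which min-max hypersurfaces meet a given open set $U$, is \emph{open}. This requires a compact class of hypersurfaces realizing the $p$-width. Li obtains one by refining Pitts' combinatorial argument, moving all sweepouts into a cube of dimension $2p+1$, and applying the theory of stable hypersurfaces \cite{SS,Wic} to limits. The Weyl law \cite{LMN} then supplies a perturbation argument.

Our observation is that openness is not needed. It is enough for the relevant set of metrics to be open \emph{up to a meagre set}, and this follows from the definition of optimal regularity. The proof has three steps.

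First, the metrics for which some minimal hypersurface with optimal regularity meets $U$ form an analytic set. Hence the complementary set $\mathcal{E}_U$ has the Baire property.

Second, a conformal enlargement $g_t=e^{2th}g$ supported in $U$ changes at least one width.

Third, the Baire property shows that, apart from a meagre set of $g\in\mathcal{E}_U$, the metric $g_t$ stays in $\mathcal{E}_U$ for all small rational $t$. These metrics all have the same minimal hypersurfaces as $g$. If there were only finitely many, no width could change.

Several ingredients come from earlier work. The conformal deformation is that of \cite{IMN}, which builds on an idea of Irie. Deforming a metric with only finitely many minimal hypersurfaces, in place of a bumpy one, is Li's idea. The discreteness of the set of masses for such a metric was used in \cite{MN17}. The way the second step avoids the Weyl law is due to Song \cite{SongDich}, and it rests on the sublinear bound of M. Gromov and L. Guth \cite{Gromov,Guth}; we include short proofs of both. H.T. Nguyen \cite{Nguyen} uses a similar width inequality for minimal surfaces in high codimension. He also tests a path of metrics at rational times, in combination with nondegeneracy and compactness theorems. Our contribution is the first step and its use in the third, which remove the need for such theorems.

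\section{Preliminaries}

Throughout, $n\geq 7$. We may assume that $M$ is connected, since it suffices to treat one component. The space $\Gamma$ of smooth metrics on $M$ has the $C^\infty$ topology. We fix a countable basis $\mathcal{B}$ of nonempty open subsets of $M$.

\subsection{Sweepouts and Widths}

Let $\mathcal{Z}$ be the space of mod $2$ boundaries $\partial\Omega$ of sets $\Omega\subset M$ of finite perimeter, with the flat topology. Give the sets $\Omega$ the $L^1$ topology. Then $\Omega\mapsto\partial\Omega$ is a double cover of $\mathcal{Z}$ with deck transformation $\Omega\mapsto M\setminus\Omega$, and its class is the generator $\bar\lambda$ of $H^1(\mathcal{Z};\mathbb{Z}_2)$ (see \cite[Section 5]{MN21}). We write $\|T\|_g$ and $\mathbf{M}_g(T)$ for the mass measure and the mass of $T\in\mathcal{Z}$.

A continuous map $\Phi:X\to\mathcal{Z}$ on a finite simplicial complex is \textbf{admissible} if it has no concentration of mass, that is,
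\[
\lim_{r\to0}\ \sup_{x\in X,\,y\in M}\|\Phi(x)\|_g(B_r(y))=0.
\]
For $p\geq1$, let $\mathcal{P}_p$ be the set of admissible maps with $\Phi^*\bar\lambda^p\neq0$. It does not depend on $g$. The \textbf{$p$-width} is
\[
\omega_p(g)=\inf_{\Phi\in\mathcal{P}_p}\ \sup_x\mathbf{M}_g(\Phi(x)).
\]
It is finite by Lemma \ref{lem:sublinear} below. It is continuous in $g$, because $c^{-2}g\leq g'\leq c^2g$ implies $c^{-n}\omega_p(g)\leq\omega_p(g')\leq c^n\omega_p(g)$.

\subsection{Singular Minimal Hypersurfaces and the Min-max Theorem}

Let $\mathcal{V}$ be the space of $n$-varifolds in $M$, that is, of nonnegative Radon measures on the compact bundle $G_n(M)$ of tangent hyperplanes, with the weak topology. Neither $\mathcal{V}$ nor the weight $\|V\|$, the push-forward of $V$ to $M$, involves a metric. A smooth hypersurface $\Sigma$ and a metric $g$ determine the multiplicity one varifold $|\Sigma|_g$.

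Given $g$, a point of $M$ is \textbf{regular} for $V$ if $V=m|\Sigma|_g$ over some open neighborhood $W$ of it, where $m$ is a positive integer and $\Sigma$ is a smooth, properly embedded, possibly empty hypersurface of $W$. The remaining points form a compact set $\Sing_gV\subset\spt\|V\|$. We put $\Reg_gV=\spt\|V\|\setminus\Sing_gV$.

\begin{definition}
Let $\mathcal{S}(g)$ be the set of $g$-stationary $V\in\mathcal{V}$ such that $\Sing_gV$ has Hausdorff dimension at most $n-7$. Its nonzero elements are the \textbf{singular minimal hypersurfaces with optimal regularity}. Such an element is \textbf{irreducible} if its regular part is connected and has multiplicity one. We set
\[
\mathcal{C}(g)=\{\|V\|(M):V\in\mathcal{S}(g)\}.
\]
\end{definition}

For stationary $V$, the monotonicity formula \cite{Simon} gives $C=C(V,g)$ with
\begin{equation}\label{eq:mono}
\|V\|(B_r(x))\leq Cr^n\qquad\text{for all }x\in M,\ r>0.
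\end{equation}
Thus each $V\in\mathcal{S}(g)$ has $\|V\|(\Sing_gV)=0$ and is therefore integral, so the definition agrees with that of \cite{Li}. An irreducible $V$ is the multiplicity one varifold of its support, so distinct irreducible elements have distinct supports.

The one deep result we use is the classical existence theorem.

\begin{theorem}[Min-max Theorem, \cite{Pitts,SS}, {\cite[Theorem 3.8]{MN16}}]\label{thm:minmax}
Let $g\in\Gamma$, and let $\Pi$ be the set of admissible maps $X\to\mathcal{Z}$ homotopic to a given admissible map. Then
\[
\mathbf{L}_g(\Pi):=\inf_{\Psi\in\Pi}\ \sup_{x\in X}\mathbf{M}_g(\Psi(x))\in\mathcal{C}(g).
\]
\end{theorem}

\begin{remark}
In \cite{MN16} the infimum is taken over the members of $\Pi$ that are continuous in the $\mathbf{F}$-metric. Its value is the same, by the interpolation results \cite[Theorems 3.9, 3.10 and Corollary 3.12]{MN17}. If the value is zero, take $V=0$.
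\end{remark}

The class $\Pi$ of any $\Phi\in\mathcal{P}_p$ lies in $\mathcal{P}_p$, so $\omega_p(g)\leq\mathbf{L}_g(\Pi)\leq\sup_x\mathbf{M}_g(\Phi(x))$. Taking $\Phi$ nearly optimal, we get
\begin{equation}\label{eq:closure}
\omega_p(g)\in\overline{\mathcal{C}(g)}\qquad\text{for all }g\in\Gamma,\ p\geq1.
\end{equation}

Let $\mathcal{M}_f$ be the set of metrics $g$ for which $\mathcal{S}(g)$ has only finitely many irreducible elements. The Main Theorem says that $\mathcal{M}_f$ is meagre. For $U\in\mathcal{B}$, let
\[
\mathcal{E}_U=\{g\in\Gamma:\|V\|(U)=0\text{ for all }V\in\mathcal{S}(g)\}.
\]

\begin{lemma}\label{lem:finite}
If $g\in\mathcal{M}_f$, then $\mathcal{C}(g)$ has finitely many points in each bounded interval, and $g\in\mathcal{E}_U$ for some $U\in\mathcal{B}$.
\end{lemma}

\begin{proof}
Let $V\in\mathcal{S}(g)$ and let $\Sigma$ be a component of $\Reg_gV$. It has zero mean curvature and constant multiplicity, and $\overline\Sigma\setminus\Sigma\subset\Sing_gV$. The usual cutoff argument shows that $|\Sigma|_g$ is stationary. Indeed, given $\varepsilon\in(0,1)$, cover $\Sing_gV$ by finitely many open balls $B_{r_i}(x_i)$ with $\sum r_i^{n-1}<\varepsilon$. Let $\eta=\prod\eta_i$, where $\eta_i:M\to[0,1]$ vanishes on $B_{r_i}(x_i)$, equals $1$ outside $B_{2r_i}(x_i)$, and has $|\nabla\eta_i|\leq2/r_i$. Then $\eta|_\Sigma$ has compact support. For any smooth vector field $\xi$ on $M$, \eqref{eq:mono} gives
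\[
\Big|\int_\Sigma\dv_\Sigma\xi\Big|=\Big|\int_\Sigma\dv_\Sigma((1-\eta)\xi)\Big|\leq C\|\xi\|_{C^1}\,\varepsilon .
\]
So $|\Sigma|_g\in\mathcal{S}(g)$. It is irreducible, as its regular part lies between $\Sigma$ and $\overline\Sigma$.

Hence every $V\in\mathcal{S}(g)$ is a combination, with nonnegative integer coefficients, of the finitely many irreducible elements. This proves the first claim. The union of their supports is a closed set of zero volume, so it misses some $U\in\mathcal{B}$.
\end{proof}

\subsection{Analytic Sets}

A space is \textbf{Polish} if it is separable and completely metrizable. The spaces $\Gamma$, $\mathcal{V}$ and $C^\infty(M)$ are Polish, as are open subsets, closed subsets and finite products of Polish spaces. A subset of a Polish space is \textbf{analytic} if it is a continuous image of a Polish space. It has the \textbf{Baire property} if its symmetric difference with some open set is meagre. We need the following textbook facts.

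\begin{theorem}[{\cite[14.4, 21.6, 8.22]{Kechris}}]\label{thm:analytic}
In Polish spaces:
\begin{enumerate}
\item countable unions, countable intersections and continuous images of analytic sets are analytic;
\item (Lusin--Sierpi\'nski) analytic sets, and hence their complements, have the Baire property.
\end{enumerate}
\end{theorem}

\section{Minimal Hypersurfaces and Widths for Varying Metrics}

This section carries out the first two steps, which are independent of each other.

\subsection{Optimal Regularity and the Baire Property}

\begin{proposition}\label{prop:BP}
The set $\mathcal{S}=\{(g,V):V\in\mathcal{S}(g)\}\subset\Gamma\times\mathcal{V}$ is analytic. Consequently, each $\mathcal{E}_U$ has the Baire property.
\end{proposition}

\begin{proof}
For each smooth vector field $\xi$, the first variation $\int\dv^g_P\xi\,dV(x,P)$ is continuous in $(g,V)$. So the set $\mathcal{T}$ of pairs for which $V$ is $g$-stationary is closed.

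Next we describe regular points. Let $\mathcal{F}\subset C^\infty(M)$ be the open set of functions $f$ with $df\neq0$ at every point of $f^{-1}(0)$, which may be empty. For $B\in\mathcal{B}$, let $\mathcal{R}_B$ be the set of pairs $(g,V)$ such that, for some $f\in\mathcal{F}$ and $m\in\mathbb{N}^+$,
\begin{equation}\label{eq:regular}
\int\varphi\,dV=m\int_{f^{-1}(0)}\varphi(x,\ker df_x)\,d\mathcal{H}^n_g(x)\qquad\text{for all }\varphi\in C_c(G_n(B)).
\end{equation}
For fixed $\varphi$, both sides are continuous in $(g,V,f,m)$, the right side by the implicit function theorem. Thus $\mathcal{R}_B$ is the projection of a closed subset of $\Gamma\times\mathcal{V}\times\mathcal{F}\times\mathbb{N}^+$, and is analytic.

Near any of its points, a smooth embedded hypersurface agrees with $f^{-1}(0)$ for some $f\in\mathcal{F}$: flatten it in a chart, and take a defining function of a small smooth domain with a flat piece of boundary. Therefore
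\begin{equation}\label{eq:regset}
M\setminus\Sing_gV=\bigcup\{B\in\mathcal{B}:(g,V)\in\mathcal{R}_B\}.
\end{equation}

Finally we express the dimension bound, using a fixed background metric. For $k\geq1$, let $\mathcal{I}_k$ be the countable collection of finite sets $I\subset\mathcal{B}$ such that $M\setminus\bigcup_{B\in I}B$ can be covered by finitely many open balls whose radii satisfy
\begin{equation}\label{eq:radii}
\sum_j r_j^{\,n-7+1/k}<1/k.
\end{equation}
We claim that
\begin{equation}\label{eq:formula}
\mathcal{S}=\mathcal{T}\cap\bigcap_{k\geq1}\ \bigcup_{I\in\mathcal{I}_k}\ \bigcap_{B\in I}\mathcal{R}_B .
\end{equation}
Let $(g,V)\in\mathcal{S}$ and $k\geq1$. The compact set $\Sing_gV$ is $\mathcal{H}^{n-7+1/k}$-null, so it is covered by finitely many open balls satisfying \eqref{eq:radii}. The complement of these balls is compact. By \eqref{eq:regset}, it is covered by finitely many $B$ with $(g,V)\in\mathcal{R}_B$, and these form the required $I\in\mathcal{I}_k$.

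Conversely, let $(g,V)$ lie in the right side of \eqref{eq:formula}. By \eqref{eq:regset}, $\Sing_gV$ has a cover satisfying \eqref{eq:radii} for every $k$. The radii are less than $1$, so for any $s>n-7$ we have $\sum r_j^s<1/k$ once $k$ is large. Hence $\mathcal{H}^s(\Sing_gV)=0$, and the claim follows.

By \eqref{eq:formula} and Theorem \ref{thm:analytic}(1), $\mathcal{S}$ is analytic. The condition $\|V\|(U)>0$ is open, and $\Gamma\setminus\mathcal{E}_U$ is the projection of $\mathcal{S}\cap\{\|V\|(U)>0\}$ to $\Gamma$. So $\Gamma\setminus\mathcal{E}_U$ is analytic, and Theorem \ref{thm:analytic}(2) applies.
\end{proof}

\subsection{Widths under a Local Conformal Deformation}

Let $h:M\to[0,1]$ be a smooth function equal to $1$ on a small coordinate ball $D$, and write $g_t=e^{2th}g$. Only Corollary \ref{cor:move} below will be used later. It is immediate from the Weyl law \cite{LMN}, but the next two known lemmas give an elementary proof.

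\begin{lemma}[Gromov \cite{Gromov}, Guth \cite{Guth}]\label{lem:sublinear}
For each $g\in\Gamma$ there is $C$ such that $\omega_p(g)\leq Cp^{1/(n+1)}$ for all $p\geq1$.
\end{lemma}

\begin{proof}
Take a smooth triangulation of $M$, send its vertices to points of $\mathbb{R}^{n+1}$ in general position, and extend affinely. This gives a continuous map $F:M\to\mathbb{R}^{n+1}$ which is bi-Lipschitz on each simplex. For a nonzero polynomial $Q$ of degree at most $d$, let $Z_Q=\{Q\circ F=0\}$ and $\Omega_Q=\{Q\circ F<0\}$. Almost every line meets $\{Q=0\}$ in at most $d$ points. Crofton's formula, applied to each simplex, gives
\[
\mathcal{H}^n_g(Z_Q\cap B_r(y))\leq Cd\,r^n\qquad\text{for all }y\in M,\ r>0,
\]
with $C$ independent of $Q$ and $d$. The topological boundary of $\Omega_Q$ lies in $Z_Q$, so $\Omega_Q$ has finite perimeter and $\|\partial\Omega_Q\|_g$ satisfies the same bound.

Since $Z_Q$ has zero volume, $Q\mapsto\Omega_Q$ is continuous in $L^1$, and $\Omega_{-Q}=M\setminus\Omega_Q$ up to a null set. So $[Q]\mapsto\partial\Omega_Q$ is an admissible map on $\mathbb{RP}^N$, where $N=\binom{d+n+1}{n+1}-1$, with masses at most $C'd$. It pulls the double cover of $\mathcal{Z}$ back to $S^N\to\mathbb{RP}^N$, and hence belongs to $\mathcal{P}_p$ for all $p\leq N$. As $N\geq d^{n+1}/(n+1)!$, the lemma follows.
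\end{proof}

\begin{lemma}[cf. Song \cite{SongDich}]\label{lem:gap}
For each $g\in\Gamma$ and $t>0$ there is $\delta>0$ such that $\omega_{p+1}(g_t)\geq\omega_p(g)+\delta$ for all $p\geq1$.
\end{lemma}

\begin{proof}
The function
\[
b(\partial\Omega)=\frac{|\vol_g(D\cap\Omega)-\vol_g(D\setminus\Omega)|}{\vol_g(D)}
\]
is well defined and continuous on $\mathcal{Z}$. By the relative isoperimetric inequality in $D$, there is $a>0$ such that $b(T)\leq1/2$ implies $\|T\|_g(D)\geq a$. For such $T$,
\begin{equation}\label{eq:gain}
\mathbf{M}_{g_t}(T)=\int e^{nth}\,d\|T\|_g\geq\mathbf{M}_g(T)+\delta,\qquad\delta:=(e^{nt}-1)a.
\end{equation}

Let $\Phi:X\to\mathcal{Z}$ belong to $\mathcal{P}_{p+1}$, and put $\lambda=\Phi^*\bar\lambda$. Subdivide $X$ so that $b\circ\Phi$ oscillates by at most $1/2$ on each simplex. Let $Y$ be the union of the closed simplices on which $b\circ\Phi$ has a zero, and $Y'$ the union of the other closed simplices.

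Over $Y'$ the double cover has a continuous section, given by the side which fills more than half of $D$. So $\lambda|_{Y'}=0$, and $\lambda$ lifts to $H^1(X,Y';\mathbb{Z}_2)$. If $\lambda^p|_Y$ vanished, then $\lambda^p$ would lift to $H^p(X,Y;\mathbb{Z}_2)$. The nonzero class $\lambda^{p+1}$ would then lift to $H^{p+1}(X,Y\cup Y';\mathbb{Z}_2)=0$, which is impossible. Hence $\Phi|_Y\in\mathcal{P}_p$.

Since $b\circ\Phi\leq1/2$ on $Y$, \eqref{eq:gain} gives
\[
\sup_{x\in X}\mathbf{M}_{g_t}(\Phi(x))\geq\sup_{x\in Y}\mathbf{M}_g(\Phi(x))+\delta\geq\omega_p(g)+\delta.
\]
Now take the infimum over $\Phi$.
\end{proof}

\begin{corollary}\label{cor:move}
For each $g\in\Gamma$ and $t>0$ there is $p$ with $\omega_p(g_t)>\omega_p(g)$.
\end{corollary}

\begin{proof}
Otherwise Lemma \ref{lem:gap} gives $\omega_{p+1}(g)\geq\omega_p(g)+\delta$ for all $p$, contrary to Lemma \ref{lem:sublinear}.
\end{proof}

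\section{Proof of Main Theorem}

\begin{lemma}[Key Lemma]\label{lem:key}
For each $U\in\mathcal{B}$ there is a meagre set $\mathcal{N}_U\subset\Gamma$ such that $\overline{\mathcal{C}(g)}$ contains an interval of positive length whenever $g\in\mathcal{E}_U\setminus\mathcal{N}_U$.
\end{lemma}

\begin{proof}
Fix $h$ as above with $\spt h\subset U$. By Proposition \ref{prop:BP}, there is an open set $\mathcal{O}\subset\Gamma$ such that $\mathcal{N}=\mathcal{E}_U\triangle\mathcal{O}$ is meagre. Each map $g\mapsto g_t=e^{2th}g$ is a homeomorphism of $\Gamma$, so
\[
\mathcal{N}_U=\bigcup_{t\in\mathbb{Q}}\{g\in\Gamma:g_t\in\mathcal{N}\}
\]
is meagre.

Let $g\in\mathcal{E}_U\setminus\mathcal{N}_U$. Then $g\notin\mathcal{N}$, so $g\in\mathcal{O}$. Choose $\tau>0$ with $g_t\in\mathcal{O}$ for all $t\in[0,\tau]$. If such a $t$ is rational, then $g_t\notin\mathcal{N}$, and so $g_t\in\mathcal{E}_U$.

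For these rational $t$, every element of $\mathcal{S}(g)$ or of $\mathcal{S}(g_t)$ is supported in $M\setminus U$. The two metrics agree on a neighborhood of that set. Hence $\mathcal{S}(g_t)=\mathcal{S}(g)$, and \eqref{eq:closure} gives
\[
\omega_p(g_t)\in\overline{\mathcal{C}(g)}\qquad\text{for all }p\geq1.
\]
By continuity of $\omega_p$, this holds for all $t\in[0,\tau]$. Corollary \ref{cor:move} provides $p$ with $\omega_p(g_\tau)>\omega_p(g)$. By the intermediate value theorem, $[\omega_p(g),\omega_p(g_\tau)]\subset\overline{\mathcal{C}(g)}$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Let $g\in\mathcal{M}_f$. By Lemma \ref{lem:finite}, $g\in\mathcal{E}_U$ for some $U\in\mathcal{B}$, and $\overline{\mathcal{C}(g)}=\mathcal{C}(g)$ is discrete. The Key Lemma forces $g\in\mathcal{N}_U$. Thus $\mathcal{M}_f$ lies in the meagre set $\bigcup_{U\in\mathcal{B}}\mathcal{N}_U$. For every metric outside this set, $\mathcal{S}(g)$ has infinitely many irreducible elements, and their supports are pairwise distinct.
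\end{proof}

\begin{remark}
The compactness theory of \cite{Li} has other consequences, notably that every width of every metric is attained by a singular minimal hypersurface with optimal regularity. The argument above neither uses nor reproves them.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Gromov} M. Gromov, \emph{Dimension, nonlinear spectra and width}, Geometric aspects of functional analysis (1986/87), Lecture Notes in Math. 1317, Springer, 1988, 132--184.

\bibitem{Guth} L. Guth, \emph{Minimax problems related to cup powers and Steenrod squares}, Geom. Funct. Anal. 18 (2009), 1917--1987.

\bibitem{IMN} K. Irie, F.C. Marques and A. Neves, \emph{Density of minimal hypersurfaces for generic metrics}, Ann. of Math. 187 (2018), 963--972.

\bibitem{Kechris} A.S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Math. 156, Springer, 1995.

\bibitem{Li} Y. Li, \emph{Existence of infinitely many minimal hypersurfaces in higher-dimensional closed manifolds with generic metrics}, J. Differential Geom. 124 (2023); arXiv:1901.08440.

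\bibitem{LMN} Y. Liokumovich, F.C. Marques and A. Neves, \emph{Weyl law for the volume spectrum}, Ann. of Math. 187 (2018), 933--961.

\bibitem{MN16} F.C. Marques and A. Neves, \emph{Morse index and multiplicity of min-max minimal hypersurfaces}, Camb. J. Math. 4 (2016), 463--511; arXiv:1512.06460.

\bibitem{MN17} F.C. Marques and A. Neves, \emph{Existence of infinitely many minimal hypersurfaces in positive Ricci curvature}, Invent. Math. 209 (2017), 577--616; arXiv:1311.6501.

\bibitem{MN21} F.C. Marques and A. Neves, \emph{Morse index of multiplicity one min-max minimal hypersurfaces}, Adv. Math. 378 (2021); arXiv:1803.04273.

\bibitem{Nguyen} H.T. Nguyen, \emph{Existence and generic density of minimal surfaces in high codimension}, arXiv:2612.50349.

\bibitem{Pitts} J. Pitts, \emph{Existence and Regularity of Minimal Surfaces on Riemannian Manifolds}, Mathematical Notes 27, Princeton University Press, 1981.

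\bibitem{SS} R. Schoen and L. Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. 34 (1981), 741--797.

\bibitem{Simon} L. Simon, \emph{Lectures on Geometric Measure Theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. 3, 1983.

\bibitem{SongYau} A. Song, \emph{Existence of infinitely many minimal hypersurfaces in closed manifolds}, Ann. of Math. 197 (2023), 859--895.

\bibitem{SongDich} A. Song, \emph{A dichotomy for minimal hypersurfaces in manifolds thick at infinity}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023); arXiv:1902.06767.

\bibitem{Wic} N. Wickramasekera, \emph{A general regularity theory for stable codimension 1 integral varifolds}, Ann. of Math. 179 (2014), 843--1007.

\bibitem{Yau} S.-T. Yau, \emph{Problem section}, Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton University Press, 1982, 669--706.

\end{thebibliography}

\end{document}
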